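\documentclass[12pt]{article}
\title{The spectrum of the random environment\\ in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\En}{\mathcal E}
\newcommand{\RR}{\mathbf R}
\newcommand{\lge}{|\log\eps|}
\newcommand{\sh}[1]{\left\langle #1\right\rangle_E}
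\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We find the distribution of the complex eigenvalues of random walk in a weak isotropic random environment, on tori of any dimension $d\ge2$ and on locally tree-like expanders. The size of the graph tends to infinity first, and the strength $\eps$ of the disorder tends to zero afterwards. The eigenvalues fill a planar region of height of order $\eps^2$, with an explicit density. For trees the region is an ellipse. For tori this proves a lattice version of a 1997 prediction of Chalker and Wang.
\end{abstract}

\section{Introduction}

The transition matrix of a random walk in random environment is not symmetric, and its eigenvalues need not be real. In one dimension they lie on curves, see \cite{GK}. For diffusion with a weak random drift in higher dimensions, Chalker and Wang \cite{CW1,CW2} predicted that they fill a planar region. They computed its shape, and the density inside it, in the self-consistent Born approximation. To our knowledge, no result of this kind has been proved for a random environment on a lattice of dimension two or more.

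Cheliotis and Vir\'ag \cite{CV} studied this matrix on large transitive graphs. They found a Gaussian noise in the spectrum, of order $\eps^2$ in the strength of the disorder, which is local for the integers and non-local for trees. They let $\eps\to0$ before the graph grows, and their test functions are analytic. Such functions cannot locate the eigenvalues, since they do not distinguish the uniform measure on a disk from a point mass at its center. Here we take the limits in the opposite order, and we determine where the eigenvalues are.

\bigskip

{\bf Assumptions.} $G$ is either $\Z^d$ with $d\ge2$ or the regular tree $\TT_D$ with $D\ge3$. In both cases $D$ denotes the degree and $o$ a marked vertex. The finite graph $G_n$ has $n$ vertices, where $n\to\infty$ along some sequence. For $G=\Z^d$ it is a torus $(\Z/L\Z)^d$. For $G=\TT_D$ the $G_n$ are simple $D$-regular graphs with two properties. They converge locally to $G$: for every fixed radius, the fraction of balls containing a cycle tends to zero. They are expanders: at least $c\min(|X|,n-|X|)$ edges leave every vertex set $X$, with $c>0$ fixed.

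On each of these graphs the transition matrix is
$$P=M+\eps B,$$
where $M$ is the transition matrix of simple random walk and $B_{xy}=0$ unless $x\sim y$. The rows $b_x=(B_{xy})_{y\sim x}$ are independent, with a common law that does not depend on $n$ or $\eps$. This law has bounded support and a bounded density on the hyperplane $\sum_yB_{xy}=0$. It is isotropic, that is, invariant under the automorphisms of $G$ that fix $x$. In particular it has mean zero. On the tree, isotropy means that the entries of $b_x$ are exchangeable.

\bigskip

The limit is expressed through $M$ and $\ev B^*B$. On $\Z^d$ these operators are Fourier multipliers, with symbols
$$m(p)=\frac1d\sum_i\cos p_i,\qquad k(p)=\ev\Big|\sum_{y\sim0}B_{0y}e^{ip\cdot y}\Big|^2 .$$
The integral of a symbol $h$ over the shell of energy $E$ is
$$\sh h=(2\pi)^{-d}\int_{\{m=E\}}h\,\frac{dS}{|\nabla m|}.$$
We call $E$ regular if $0<|E|<1$ and $E$ is not a critical value of $m$.

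The projections onto the hyperplanes of the different rows add up to $D(I-M^2)$. So for exchangeable rows, on any regular graph,
\begin{equation}\label{sigma}
\ev B^*B=\sigma^2(I-M^2),\qquad \sigma^2=\frac{D^2}{D-1}\Var B_{xy}.
\end{equation}
On the tree we therefore take symbols to be functions of the spectral variable $u$ of $M$. We set $m(u)=u$, $k(u)=\sigma^2(1-u^2)$ and
$$\sh h=h(E)\,\frac{\sqrt{4(D-1)-D^2E^2}}{2\pi(1-E^2)},$$
and call $E$ regular if $0<|E|<2\sqrt{D-1}/D$. For both graphs $\rho(E)=\sh1$ is the spectral density of $M$. Also, $k$ is comparable to $1-m^2$, because the covariance of a row is nondegenerate on its hyperplane.

For regular $E$ put $w(E)=\pi\sh k$. For $|y|<w(E)$ let $s=s_E(y)$ be the unique positive solution of
\begin{equation}\label{sdef}
\pi\sh{\frac{k}{\sqrt{y^2+sk}}}=1,
\end{equation}
and let $s_E(y)=0$ for $|y|\ge w(E)$. Define
\begin{equation}\label{Fdef}
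F_E(y)=\frac12\sh{\frac{y}{\sqrt{y^2+s_E(y)k}}}.
\end{equation}
The function $s_E$ is continuous and decreases with $|y|$. Hence $F_E$ rises continuously from $-\rho(E)/2$ to $\rho(E)/2$. Its derivative is positive and smooth on $(-w(E),w(E))$ and zero outside. Thus $F_E'(y)\,dE\,dy$ is a probability measure on the plane.

\begin{theorem}[Limit law]\label{global}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $P$ on $G_n$. For every bounded continuous function $f$ on $\R^2$,
$$\lim_{\eps\to0}\,\limsup_{n\to\infty}\,\ev\left|\frac1n\sum_j f\Big(\re\lambda_j,\frac{\im\lambda_j}{\eps^2}\Big)-\iint f(E,y)F_E'(y)\,dE\,dy\right|=0.$$
\end{theorem}

In particular, the fraction of real eigenvalues vanishes in this limit. The same law holds, with a polynomial error, in windows whose width and height are both of order $\eps^2$.

\begin{theorem}[Local law]\label{local}
Let $E$ be regular. There is $c>0$ such that for every smooth compactly supported $f$ on $\CC$, as $\eps\to0$,
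$$\limsup_{n\to\infty}\,\ev\left|\frac1{n\eps^2}\sum_jf\Big(\frac{\lambda_j-E}{\eps^2}\Big)-\iint f(u+iy)F_E'(y)\,du\,dy\right|=O(\eps^c).$$
\end{theorem}

For exchangeable rows the formula for the density is the same on all of our graphs. The spectrum of the graph appears only in the shape of the region.

\begin{corollary}[Exchangeable environments]\label{explicit}
If the entries of each row are exchangeable, the limit law is
$$\frac{dE\,dy}{2\pi\sigma^2(1-E^2)}\qquad\text{on the region}\qquad |y|<\pi\sigma^2(1-E^2)\rho(E).$$
For $G=\TT_D$ this region is the ellipse $D^2E^2/4+y^2/\sigma^4<D-1$.
\end{corollary}

Near $E=1$ on $\Z^d$, the region is a wedge of height proportional to $(1-E)^{d/2}$, and the density is proportional to $1/(1-E)$. These are the laws (27) and (28) of \cite{CW1}, which were derived there for a Gaussian velocity field in the continuum with $d>2$.

As in \cite{CV}, the integers are exceptional. On the $n$-cycle write $p_x=P_{x,x+1}$ and $g=\frac1{2n}\sum_x\log\frac{p_x}{1-p_x}$. A diagonal conjugation turns $P$ into the matrix with entries $e^{\pm g}\sqrt{p_x(1-p_{x+1})}$. So $|\im\lambda_j|\le2\sinh|g|$ for all $j$, and this tends to zero in probability as $n\to\infty$.

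We do not determine the fluctuations around the limit law. Two of our assumptions may also be unnecessary.

\begin{question}
Does Theorem \ref{global} hold for discrete environments, and for locally tree-like graphs that are not expanders?
\end{question}

The proof has two parts. In Sections \ref{s.resolvent} and \ref{s.limit} we compute a regularized version of $\log|\det(P-z)|$, which ignores singular values much smaller than $\eps^2$. For this we adapt the method of Black, Drogin and Hern\'andez \cite{BDH} for the self-adjoint Anderson model. The idea of deriving $\ell^4$ bounds on the resolvent, and from them concentration and a self-consistent equation, is theirs.

The main difficulty is to remove the regularization. In Section \ref{s.removing} we show that the true determinant is nearly as large as the regularized one minimized over diagonal conjugations. This uses Gurvits's capacity method for stable polynomials \cite{Gu}, in a form close to those of \cite{AO} and \cite{SV}. In Sections \ref{s.expanders} and \ref{s.tori} we show that no diagonal conjugation lowers the regularized determinant by much. The theorems are deduced in Section \ref{s.final}.

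Examples with $G=\TT_D$ include random regular graphs and random Cayley graphs of $SL_2(\mathbb F_p)$; see \cite{GH} for the girth of the latter and \cite{BG} for their expansion. Limit laws for complex eigenvalues are known for random Markov matrices on the complete graph \cite{BCC}, for sparse matrices with i.i.d.\ entries \cite{SSS}, and for many variance profiles \cite{HS}. In our setting the graph is given, and each row contains only $D-1$ random parameters.

\section{The regularized determinant}\label{s.setup}

Until Section \ref{s.final} we fix a regular $E$ and a constant $C_0$, and consider $z$ with $|z-E|\le C_0\eps^2$. The parameter $\eps$ is always small. Positive constants $c,C$ may depend on $E$, $C_0$ and the data in the Assumptions, but not on $\eps$, $z$ or $n$. We write $a\asymp b$ for $cb\le a\le Cb$. A quantity is \emph{negligible} if it is $O(\eps^p)$ for every $p$. An event holds \emph{with overwhelming probability} if its complement has negligible probability.

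The following property of $G$ fails for the integers.

\begin{lemma}\label{restriction}
There is $r\in[6,\infty)$ such that on $G$ we have $\|\one_I(M)\|_{\ell^2\to\ell^r}\le C|I|^{1/2}$ for all intervals $I$ in a neighborhood of $E$.
\end{lemma}

\begin{proof}
The kernel of $\one_I(M)$ is the integral over $u\in I$ of a spectral density kernel. It suffices to bound the rows of the latter in $\ell^{r/2}$, uniformly for $u$ near $E$. Indeed, Young's inequality then bounds $\one_I(M)$ by $C|I|$ from the dual of $\ell^r$ to $\ell^r$, and this norm is the square of the one in the lemma.

On the tree the density kernel is $\rho(u)$ times a spherical function. At distance $j$ it is $O((1+j)(D-1)^{-j/2})$, so $r=6$ works.

On $\Z^d$ the kernel is $\langle e^{ip\cdot x}\rangle_u$. The shell $\{m=E\}$ is a compact analytic hypersurface, and no open piece of it lies in a hyperplane. Otherwise $m$ would equal $E$ on a whole hyperplane, say $p_1=a+\sum_{i\ge2}a_ip_i$, and linear independence of exponentials would force $d=2$ and $E=0$. So in local coordinates on the shell, every nonzero linear function has at every point a nonzero derivative of some positive order. This persists for nearby points, directions and energies. Compactness and van der Corput's lemma \cite[Chapter VIII, \S2.2 and \S3.2]{St} bound the kernel by $C(1+|x|)^{-c}$. So any large $r$ works.
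\end{proof}

We fix this $r$ and set
\begin{equation}\label{scales}
\delta=\frac1{100r},\qquad\theta=\eps^{100\delta},\qquad \eta_+=\eps^{2-\delta},\qquad\eta=\eps^{2+\delta},\qquad\eta_-=\eps^{11}.
\end{equation}

The next definitions apply to both $G$ and $G_n$. Let $A=P-z$. Let $V$ map functions on vertices to functions on directed edges by
$$(Vf)(x,y)=\frac{f(y)-zf(x)}{\sqrt D},\qquad\text{so that}\quad R:=V^*V=1+|z|^2-2(\re z)M .$$
Then $c\le R\le C$. We choose this $V$ because row $x$ of $A$ is
\begin{equation}\label{row}
\sum_{y\sim x}P_{xy}(e_y-ze_x),
\end{equation}
a random combination of the rows of $V$ at $x$. For $0<\gamma\le1$ put
$$T_\gamma=\begin{pmatrix}A\\ \gamma V\end{pmatrix},\qquad N_\gamma=(T_\gamma^*T_\gamma)^{-1}=(A^*A+\gamma^2R)^{-1},\qquad K_\gamma=T_\gamma N_\gamma T_\gamma^* .$$
Thus $K_\gamma$ is the orthogonal projection onto the range of $T_\gamma$. The rows of $T_\gamma$ are indexed by vertices and directed edges. The \emph{base} $\bar i$ of an index $i$ is the vertex itself, or the tail of the edge. A real function $\phi$ on vertices acts on the rows as the diagonal matrix with entries $\phi_{\bar i}$. On $G_n$ define
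\begin{equation}\label{Phi}
\Phi_\gamma(\phi)=\log\det(T_\gamma^*e^\phi T_\gamma)-\sum_x\phi_x,\qquad \LL=\Phi_\eta(0)-\log|\det A|^2\ge0 .
\end{equation}
So $\Phi_\gamma(\phi)$ is the regularized log-determinant after conjugation by $e^{\phi/2}$, and $\LL$ is the error made by regularizing.

We will also use Girko's Hermitization. With $\RR=\diag(I,R)$, let
$$\G_\gamma=\left(\begin{pmatrix}0&A\\A^*&0\end{pmatrix}-i\gamma\RR\right)^{-1}=\begin{pmatrix}\frac i\gamma(I-AN_\gamma A^*)&AN_\gamma\\N_\gamma A^*&i\gamma N_\gamma\end{pmatrix}.$$
Then $\|\G_\gamma\|\le C/\gamma$, and
\begin{equation}\label{KG}
K_\gamma=\diag(I,0)+\gamma\,\diag(iI,V)\,\G_\gamma\,\diag(I,-iV^*).
\end{equation}
We omit the subscript when $\gamma=\eta$. A superscript $0$ means that $B$ is replaced by zero.

These operators are almost local. By Chebyshev approximation, $1/u$ is within $C\gamma^{-2}e^{-c\gamma j}$ of a polynomial of degree $j$ on $[c\gamma^2,C]$. Applied to $T_\gamma^*T_\gamma$, this has three consequences.
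\begin{itemize}
\item[(L1)] $|K_\gamma(i,j)|\le C\gamma^{-2}e^{-c\gamma\dist(\bar i,\bar j)}$.
\item[(L2)] For $\gamma=\eta,\eta_+$, the rows of $\G_\gamma$ and $K_\gamma$ at $x$ are determined, up to a deterministic negligible error, by the ball of radius $\eps^{-3}$ around $x$ and its environment.
\item[(L3)] Fix $\eps$, and take a continuous function of the entries of $\G$ near $x$. Its average over $x\in G_n$ converges in $L^1$ to its expectation on $G$.
\end{itemize}

\section{Properties of the resolvent}\label{s.resolvent}

In this section and the next we work on $G$. Write
$$\G_\gamma=(H_0+W-i\gamma\RR)^{-1},\qquad W=\sum_xW_x,\qquad W_x=\eps\begin{pmatrix}0&e_xb_x^T\\b_xe_x^T&0\end{pmatrix},$$
where $H_0$ is the Hermitization of $M-z$. Let $\Pi_x$ project onto the coordinates at $x$ and its neighbors, in both components. Then $W_x=\Pi_xW_x\Pi_x$, $\|W_x\|\le C\eps$ and $\sum_x\Pi_x=(D+1)I$.

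The letter $e$ will stand for a coordinate vector. For a bounded equivariant random operator $X$, let $\tau(X)$ be the sum of $\ev\langle e,Xe\rangle$ over the two coordinates at $o$. Since $G$ is unimodular, $\tau(XY)=\tau(YX)$; see \cite[Section 5]{AL}.

\begin{lemma}\label{apriori}
With overwhelming probability,
\begin{equation}\label{bounds}
\|\G e\|_r\le\eps^{-3\delta},\qquad\|\G e\|_2\le\eps^{-1-3\delta},\qquad\|(\G_{\eta_+}-\G^0_{\eta_+})e\|_2^2\le\eps^{\delta/2}/\eta_+ .
\end{equation}
The same bounds hold for the adjoints.
\end{lemma}

\begin{proof}
Let $\Lambda=((M-E)^2+\eta_+^2)^{-1/4}$, acting on both components. Then $\|\Lambda\|\le\eta_+^{-1/2}$ and $\|\Lambda^{-1}\|\le C$. Lemma \ref{restriction} and a dyadic decomposition around $E$ give
\begin{equation}\label{Lambda}
\|\Lambda e\|_2\le\|\Lambda\|_{\ell^2\to\ell^r}\le C\lge .
\end{equation}
Put $Y_x=\Lambda W_x\Lambda$ and $Y=\sum_xY_x$. By \eqref{Lambda} we have $Y_x^2\le C\eps^2\lge^2\Lambda\Pi_x\Lambda$, so $\sum_xY_x^2\le C\eps^\delta\lge^2$. The noncommutative Khintchine inequality \cite{Bu}, after symmetrization, states that independent centered Hermitian matrices satisfy
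$$\ev\Tr\Big(\sum Y_x\Big)^{2p}\le C_p\,\ev\Tr\Big(\sum Y_x^2\Big)^p.$$
Apply it on large tori, or on regular graphs of large girth, and pass to the limit. This gives $\tau(Y^{2p})\le C_p(\eps^\delta\lge^2)^p$.

Let $Y'=Y\one(|Y|\le\eps^{\delta/3})$ and $W'=\Lambda^{-1}Y'\Lambda^{-1}$, and define $\G'_\gamma$ with $W'$ in place of $W$. By the moment bound, $\tau((W-W')^2)$ is negligible. For $\gamma=\eta,\eta_+$, the resolvent identity shows that $\tau(|\G_\gamma-\G_\gamma'|^2)$ is negligible as well. So it suffices to prove deterministic bounds for $\G'_\gamma$, with room to spare.

The operator $U=\Lambda(H_0-i\eta_+\RR)\Lambda$ is a bounded $2\times2$ matrix function of $M$. Its determinant has modulus $\Lambda^4(|M-z|^2+\eta_+^2R)\asymp1$, so $U^{-1}$ is bounded. Hence, in operator norm,
$$\Lambda^{-1}\G'_{\eta_+}\Lambda^{-1}=(U+Y')^{-1}=\Lambda^{-1}\G^0_{\eta_+}\Lambda^{-1}+O(\eps^{\delta/3}).$$
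With \eqref{Lambda} this gives the third bound. Next, with $Z=i(\eta-\eta_+)\RR$,
$$\G'_\eta=\G'_{\eta_+}+\G'_{\eta_+}Z\G'_{\eta_+}+\G'_{\eta_+}Z\G'_\eta Z\G'_{\eta_+}.$$
Therefore $\|\Lambda^{-1}\G'_\eta\Lambda^{-1}\|\le C\eta_+/\eta=C\eps^{-2\delta}$, and the first two bounds follow from \eqref{Lambda}. The argument for the adjoints is identical.
\end{proof}

Let $\Gb=\ev\G$.

\begin{lemma}\label{concentration}
Each entry of $\G-\Gb$ is at most $\theta$ in modulus with overwhelming probability.
\end{lemma}

\begin{proof}
Let $Z=\langle e,\G e'\rangle$, and let $\Delta_x$ be the largest change in $Z$ that can be caused by changing $b_x$. By \cite[Theorem 2]{BBLM}, for $p\ge2$,
\begin{equation}\label{moment}
\|Z-\ev Z\|_{L^p}\le C_p\Big\|\Big(\sum_x\Delta_x^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
If $\tilde\G$ is the resolvent after the change, then $Z$ changes by at most $C\eps\|\Pi_x\G^*e\|\,\|\Pi_x\tilde\G e'\|$. Call $x$ tame if $\|\Pi_x\G\Pi_x\|\le\eps^{-1/2}$. For tame $x$ the resolvent identity gives $\|\Pi_x\tilde\G e'\|\le2\|\Pi_x\G e'\|$, so
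$$\sum_{x\text{ tame}}\Delta_x^2\le C\eps^2\|\G^*e\|_4^2\,\|\G e'\|_4^2 .$$
Interpolation in \eqref{bounds} bounds both $\ell^4$ norms by $\eps^{-1/2+1/r-3\delta}$. So this sum is at most $\theta^3$ with overwhelming probability.

The other vertices contribute at most $C\eta^{-2}\langle e,\G\Pi\G^*e\rangle$, where $\Pi$ is the sum of their $\Pi_x$. By the trace property, the expectation of this is at most $C\eta^{-4}\,\pr(o\text{ is not tame})$, which is negligible. Finally, $\sum_x\Delta_x^2\le C\eta^{-4}$ always. So the right side of \eqref{moment} is $O(\theta^{3/2})$ for every $p$, and Markov's inequality applies.
\end{proof}

\section{The $\eps\to0$ limit of the resolvent}\label{s.limit}

We now justify the self-consistent Born approximation for $\Gb$, and solve it.

\begin{proposition}\label{born}
Let $y=\im z/\eps^2$ and $a(E)=\mathrm{p.v.}\!\int\rho(u)(u-E)^{-1}du$. Then
$$\Gb_{11}(o,o)=O(1),\qquad\Gb_{21}(o,o)=a(E)+2\pi iF_E(y)+O(\eps^{\delta/2}).$$
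\end{proposition}

\begin{proof}
\emph{The equation.} Let $\G^x$ be the resolvent with $W_x$ removed, so that $\G=\G^x-\G^xW_x\G$. Let $S_x=\ev[W_x\Gb W_x]$. Both $W_x$ and $W_x\Gb W_x-S_x$ are centered and independent of $\G^x$. Using the resolvent identity twice, we get
$$\ev[W_x\G]=-S_x\Gb+\ev[\Xi_x\G],$$
where
$$\Xi_x=-W_x(\G^x-\Gb)W_x+(W_x\Gb W_x-S_x)\G^xW_x .$$
By Lemmas \ref{apriori} and \ref{concentration}, with overwhelming probability
$$\Pi_x\G^x\Pi_x=\Pi_x\G\Pi_x+O(\eps^{1-6\delta})=\Pi_x\Gb\Pi_x+O(\theta).$$
Hence $(\ev\|\Xi_x\|^2)^{1/2}\le C\eps^2\theta$.

By isotropy, $\Gb_{21}(x',x)$ and $\Gb_{12}(x,x')$ do not depend on the neighbor $x'$ of $x$. Since $b_x$ sums to zero, the off-diagonal blocks of $S_x$ vanish. (The same cancellation removes the first order term in \cite{CV}.) Define $g_1,g_2\ge0$ by
$$ig_1=\Gb_{11}(o,o),\qquad ig_2=\ev[b_o^T\,\Gb_{22}\,b_o].$$
Identifying operators with their symbols, we have $\sum_xS_x=i\eps^2\diag(g_2,g_1k)$. Put
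$$\alpha=\eta+\eps^2g_2,\qquad\beta=\eta R+\eps^2g_1k,\qquad\beta_0=\eta+\eps^2g_1 .$$
By \eqref{bounds}, the numbers $\alpha$ and $\beta_0$ lie in $[\eta,C\eps^{2-3\delta}]$. Also $c\eta\le\beta\le C\beta_0$ everywhere, and $\beta\asymp\beta_0$ near the shell. Taking expectations in $(H_0+W-i\eta\RR)\G=I$ gives
$$\Gb=\MM-\MM\sum_x\ev[\Xi_x\G],\qquad\MM=\frac1{|m-z|^2+\alpha\beta}\begin{pmatrix}i\beta&m-z\\m-\bar z&i\alpha\end{pmatrix}.$$
Write $\int h=\int\langle h\rangle_u\,du$ for the diagonal entry of the operator with symbol $h$. Since $\alpha/\beta+\beta/\alpha\le C\eps^{-4\delta}$,
$$\|\MM^*e\|_2^2\le C\eps^{-4\delta}\int\frac1{|m-z|^2+\eta^2}\le C\eps^{-2-5\delta}.$$
Each $\Xi_x$ is supported on the range of $\Pi_x$. So Cauchy--Schwarz and \eqref{bounds} give
\begin{equation}\label{close}
|\langle e,(\Gb-\MM)e'\rangle|\le C\eps^2\theta\,\|\MM^*e\|_2\,(\ev\|\G e'\|_2^2)^{1/2}\le C\eps^{94\delta}.
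\end{equation}

\emph{Reduction to the shell.} On the shell let $\omega=(\eps^4y^2+\alpha\beta)^{1/2}$. This function is comparable to a number $\omega_0\in[\eta,C\eps^{2-3\delta}]$. Near the shell use smooth coordinates $(u,\xi)$, where $u=m$ and $\xi$ is a point of the shell; on the tree there is no $\xi$. Since $\alpha\beta$ has Lipschitz constant $O(\omega_0^2)$,
$$|m-z|^2+\alpha\beta=\big((u-\re z)^2+\omega(\xi)^2\big)(1+O(\eps)).$$
For each $\xi$, the integral in $u$ is thus a Poisson integral or a conjugate Poisson integral. For $h$ with bounded $C^1$ norm we get
\begin{align*}
\int\frac h{|m-z|^2+\alpha\beta}&=\pi\sh{h/\omega}+O(\eps/\omega_0),\\
\int\frac{m-\re z}{|m-z|^2+\alpha\beta}&=a(E)+O(\eps\lge).
\end{align*}
We use this with $h=\beta/\beta_0$, $h=k$ and $h=1$, noting that $\ev[b_o^Thb_o]=\int kh$. By \eqref{close}, up to errors $O(\eps^{94\delta})$,
\begin{equation}\label{system}
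g_1=\pi\sh{\frac\beta\omega},\quad g_2=\pi\alpha\sh{\frac k\omega},\quad\Gb_{21}(o,o)=a(E)+i\pi\sh{\frac{\eps^2y}\omega}.
\end{equation}

\emph{The solution.} Let $J=\pi\eps^2\sh{k/\omega}$. The first two equations give
$$\alpha(1-J)=\eta(1+o(1)),\qquad\beta_0(1-J)=\eta\big(1-J+\pi\eps^2\sh{R/\omega}+o(1)\big).$$
So $J<1$. Since $R\asymp k\asymp1$ on the shell, we also get $\alpha\asymp\beta_0\asymp\eta/(1-J)$. In particular $\beta_0\le C\omega_0$, and $g_1=O(1)$ by \eqref{system}.

From $J<1$ we get $\omega_0\ge c\eps^2$. Also $\omega_0\le C\eps^2$, because either $J\ge1/2$ or $\alpha,\beta_0\le C\eta$. Put $s=\alpha g_1/\eps^2$, and let $J(s)$ denote the left side of \eqref{sdef}. Then
$$\omega^2=\eps^4(y^2+sk+O(\eps^\delta)),\qquad J=J(s)+O(\eps^\delta),\qquad\sqrt s\,(1-J)\le C\eps^\delta .$$
Let $s_*=s_E(y)$. Both $y^2+s$ and $y^2+s_*$ are comparable to $1$, so the derivative of $J(\cdot)$ is at most $-c$ between $s$ and $s_*$. If $s<s_*$, then $J(s_*)=1$, and
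$$c(s_*-s)\le J(s)-1\le C\eps^\delta .$$
If $s>s_*$, then $c(s-s_*)\le1-J+C\eps^\delta$, and multiplying by $\sqrt{s-s_*}\le\sqrt s$ gives $(s-s_*)^{3/2}\le C\eps^\delta$. In both cases $s=s_*+O(\eps^{2\delta/3})$. The claim follows from \eqref{Fdef} and the last equation in \eqref{system}.
\end{proof}

We record a consequence for the projection $K$. On $G$ or $G_n$, set
$$\nu_x=1-K(x,x),\qquad q_x=\sum_{\bar i=x}K(i,i)-1,\qquad j_{xy}=\re\sum_{\bar i=x}T(i,y)\,(NT^*)(y,i).$$
We think of $q$ as a charge and of $j$ as a current. Expanding the diagonal entries of $K=TNT^*$ and of $I=NT^*T$ shows that
\begin{equation}\label{div}
q_x=\sum_{y\sim x}(j_{xy}-j_{yx}).
\end{equation}

\begin{lemma}\label{good}
For each $x\in G$, with overwhelming probability,
\begin{equation}\label{good1}
\nu_x\le C\eta,\qquad|q_x|\le C\eta\theta,\qquad|j_{xy}-j_{yx}|\le C\theta\quad\text{for }y\sim x,
\end{equation}
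and
\begin{equation}\label{good2}
\sum_{\bar i=x}\sum_{i'}|(K_{\eta_+}-K^0_{\eta_+})(i,i')|^2\le C\eps^{\delta/2}\eta_+ .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{KG}, $\nu_x=-i\eta\G_{11}(x,x)$, so the first bound follows from Proposition \ref{born} and Lemma \ref{concentration}. Also, $q_x/\eta$ is a bounded deterministic linear combination of entries of $\G$ near $x$. It has mean zero by \eqref{div} and symmetry, so Lemma \ref{concentration} gives the second bound. Next, with overwhelming probability,
$$j_{xy}=P_{xy}\re\G_{21}(y,x)+O(\eta\eps^{-3\delta})=D^{-1}\re\Gb_{21}(y,x)+O(\theta),$$
and the main term is symmetric in $x$ and $y$. Finally, \eqref{good2} follows from \eqref{KG} and \eqref{bounds}.
\end{proof}

\section{Removing the regularization}\label{s.removing}

We return to the finite graphs. This section and the next two prove the following estimate. Its right side is $o(\eps^2)$.

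\begin{proposition}\label{key}
$\displaystyle\limsup_{n\to\infty}\,\ev\LL/n\le C\eta\lge$.
\end{proposition}

We start with a small ball bound. Let $(c_y)_{y\sim x}$ be complex numbers with $c_*=\max|c_y|>0$. Then
\begin{equation}\label{small}
\ev\Big|\sum_{y\sim x}P_{xy}c_y\Big|^{-1/2}\le C(\eps c_*)^{-1/2}.
\end{equation}
Indeed, if all the $c_y$ are within $c_*/4$ of their average, every convex combination of them has modulus at least $c_*/2$. Otherwise the real or the imaginary part of the sum has a density bounded by $C/(\eps c_*)$.

Let $S$ be a set of vertices, and let $\chi$ assign a neighbor $\chi(x)$ to each $x\in S$. Let $A^\chi$ be $A$ with row $x$ replaced by $e_{\chi(x)}-ze_x$ for all $x\in S$. Integrating out the rows in $S$ one at a time, using \eqref{row} and \eqref{small}, we get
\begin{equation}\label{replace}
\ev\big[\,|\det A|^{-1/2}\ \big|\ b_x,\ x\notin S\big]\le(C\eps^{-1/2})^{|S|}\,|\det A^\chi|^{-1/2}.
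\end{equation}
By Hall's theorem, some permutation $\chi$ of $G_n$ moves every vertex to a neighbor. Fix one, and call the corresponding matrix $A^\chi=\Gamma$. It is a permutation matrix minus $z$, so
\begin{equation}\label{Gamma}
\|\Gamma\|\le C,\qquad\|\Gamma^{-1}\|\le C .
\end{equation}
By \eqref{replace}, $\det A\ne0$ almost surely, and $\ev\LL\le Cn\lge$ for all $n$.

\begin{lemma}\label{capacity}
Let $\Psi=\inf_\phi\Phi_{\eta_-}(\phi)-\log|\det A|^2$. Then $\ev e^{\Psi/4}\le e^{C\eps^4n}$.
\end{lemma}

\begin{proof}
A polynomial is called stable if it is identically zero, or has no zeros when all its variables lie in the open upper half-plane. We use some standard facts; see \cite{Wa}. The polynomial $\det(\sum u_iQ_i)$ is stable when the $Q_i$ are positive semidefinite. Stability is preserved by setting variables to real values, and by differentiating in a direction with nonnegative coordinates. If $p\not\equiv0$ is stable, then $\partial_ip/p$ has nonpositive imaginary part on the product of upper half-planes. Hence, if $p$ also has nonnegative coefficients, $\partial_ip/p$ is nonincreasing in each variable on the positive orthant.

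Let $Q_x=A^*e_xe_x^TA$, and let $R_x$ be the contribution to $V^*V$ of the rows based at $x$. The polynomial
$$p_0(u,v)=\det\sum_x(u_xQ_x+v_xR_x)$$
is stable, has nonnegative coefficients, and has degree at most one in each $u_x$. With $t=e^\phi$ we have $e^{\Phi_{\eta_-}(\phi)}=p_0(t,\eps^{22}t)/\prod_xt_x$.

We claim that a polynomial $p(u,v)$ in two variables with these three properties satisfies
\begin{equation}\label{step}
\inf_{t>0}\frac{p(t,\eps^{22}t)}t\le e^{\eps^4}\,(\partial_u+\eps^{18}\partial_v)p(0,0).
\end{equation}
If $p(0,0)=0$, let $t\to0$. Otherwise normalize so that $p(0,0)=1$, and let $a,b$ be the two partial derivatives at the origin. The monotonicity of $\partial_vp/p$ gives $p(u,v)\le(1+au)e^{bv}$. Now take $t=1/(\eps^{18}b)$, or let $t\to\infty$ if $b=0$. This proves \eqref{step}.

Applying $\partial_{u_x}+\eps^{18}\partial_{v_x}$ and then setting $u_x=v_x=0$ preserves the three properties. So we can use \eqref{step} at each vertex in turn, with the remaining variables held at positive values. We obtain
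\begin{align*}
\inf_\phi e^{\Phi_{\eta_-}(\phi)}&\le e^{\eps^4n}\prod_x(\partial_{u_x}+\eps^{18}\partial_{v_x})\,p_0(0,0)\\
&=e^{\eps^4n}\sum_{S,\chi}(\eps^{18}/D)^{|S|}\,|\det A^\chi|^2,
\end{align*}
where the equality is the Cauchy--Binet formula. Divide by $|\det A|^2$, take fourth roots term by term, and use \eqref{replace}. The result is
$$\ev e^{\Psi/4}\le e^{\eps^4n/4}\,(1+C\eps^{9/2}\eps^{-1/2})^n.\qedhere$$
\end{proof}

It remains to bound $\Phi_{\eta_-}(\phi)$ from below for all $\phi$ at once. For a set $X$ of vertices, let
$$q(X)=\sum_{x\in X}q_x,\qquad\cut_\gamma(X)=\sum_{\bar i\in X,\ \bar j\notin X}|K_\gamma(i,j)|^2,$$
and let $\nu=\sum_x\nu_x$. Since $\Tr K=n$, the total charge is zero, and $\nu$ is also the sum of $K(i,i)$ over the directed edges.

\begin{lemma}\label{convex}
The following hold for every environment.
\begin{itemize}
\item[(a)] If $f$ and $g$ are nondecreasing functions of the same $\phi$, then
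$$\Phi_\gamma(f+g)+\Phi_\gamma(0)\ge\Phi_\gamma(f)+\Phi_\gamma(g).$$
\item[(b)] $\cut_\eta(X)\ge\eps^{4\delta}\cut_{\eta_+}(X)$ for every $X$.
\item[(c)] For every $\phi$,
$$\Phi_{\eta_-}(\phi)\ge\Phi_\eta(0)+\sum_xq_x\phi_x+\frac13\int_\R\cut_\eta(\{\phi>u\})\,du-C\nu\lge .$$
\end{itemize}
\end{lemma}

\begin{proof}
For any real function $\psi$ on the rows of $T_\gamma$, let $\mathcal F(\psi)=\log\det(T_\gamma^*e^\psi T_\gamma)$, and let $K^\psi$ be the projection onto the range of $e^{\psi/2}T_\gamma$. Differentiation shows that $\partial_i\mathcal F(\psi)=K^\psi(i,i)$, and that the Hessian of $\mathcal F$ at $\psi$ is
$$\mathcal H_\psi(f,g)=\sum_{i<j}|K^\psi(i,j)|^2(f_i-f_j)(g_i-g_j).$$
This is nonnegative when $f$ and $g$ are nondecreasing functions of the same function. Integrating it over the parallelogram spanned by $f$ and $g$ gives
\begin{equation}\label{super}
\mathcal F(f+g)+\mathcal F(0)\ge\mathcal F(f)+\mathcal F(g),
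\end{equation}
which implies (a).

Next, $\mathcal H_\psi(f,f)=\|(I-K^\psi)fK^\psi\|_{HS}^2$. The diagonal matrix $S=e^{\psi/2}$ commutes with $f$, and maps the range of $K_\gamma$ onto that of $K^\psi$. Therefore
$$(I-K_\gamma)fK_\gamma=(I-K_\gamma)S^{-1}\,(I-K^\psi)fK^\psi\,SK_\gamma,$$
and so
\begin{equation}\label{compare}
\mathcal H_\psi(f,f)\ge e^{-(\max\psi-\min\psi)}\,\mathcal H_0(f,f).
\end{equation}
Take $\gamma=\eta_+$ and $f=\one_X$, and let $e^\psi$ equal $1$ on vertices and $(\eta/\eta_+)^2$ on edges. This gives (b).

For (c), take $\gamma=\eta$ and let $\En(\psi)=\mathcal F(\psi)-\mathcal F(0)-\sum_iK(i,i)\psi_i$. This does not change when a constant is added to $\psi$. If $0\le f\le1$, then by \eqref{compare},
$$\En(f)=\int_0^1(1-t)\,\mathcal H_{tf}(f,f)\,dt\ge\mathcal H_0(f,f)\int_0^1(1-t)e^{-t}dt\ge\frac13\mathcal H_0(f,f).$$
Up to a constant, any $\psi$ is a finite sum of slices $f^l=\min(1,(\psi-l)_+)$ with $l\in\Z$. By \eqref{super}, $\En(\psi)\ge\sum_l\En(f^l)$. For given $i,j$, the numbers $|f^l_i-f^l_j|$ add up to $|\psi_i-\psi_j|$, and at most two of them lie strictly between $0$ and $1$. Since $u^2\ge u-1/4$,
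\begin{equation}\label{linear}
\En(\psi)\ge\frac13\sum_{i<j}|K(i,j)|^2\Big(|\psi_i-\psi_j|-\frac12\Big).
\end{equation}
Let $t=2\log(\eta/\eta_-)$, and take $\psi_i=\phi_{\bar i}$ on vertices and $\psi_i=\phi_{\bar i}-t$ on edges. Then
$$\Phi_{\eta_-}(\phi)=\Phi_\eta(0)+\sum_xq_x\phi_x-t\nu+\En(\psi).$$
In \eqref{linear} we have $|\psi_i-\psi_j|\ge|\phi_{\bar i}-\phi_{\bar j}|-t$, and
$$\sum_{i<j}|K(i,j)|^2=\frac12\sum_iK(i,i)(1-K(i,i))\le\nu .$$
Finally, $\sum_{i<j}|K(i,j)|^2|\phi_{\bar i}-\phi_{\bar j}|$ equals the integral in (c).
\end{proof}

\section{Conjugations on expanders}\label{s.expanders}

On an expander, a function $\phi$ that lowers the regularized determinant can be far from its median only on a small set, and its values there matter little. Let $\partial X$ be the set of vertices outside $X$ with a neighbor in $X$.

\begin{lemma}\label{crude}
For every environment and every $\phi$,
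\begin{align}
\Phi_{\eta_-}(\phi)&\ge\frac12\int_\R|\partial\{\phi>u\}|\,du-Cn\lge,\label{coercive}\\
\Phi_{\eta_-}(\phi)&\ge\Phi_{\eta_-}(0)-C\,|\{\phi\ne0\}|\,\lge .\label{sparse}
\end{align}
\end{lemma}

\begin{proof}
Let $\rk X$ be the rank of the vectors $e_y-ze_x$ with $x\in X$ and $y\sim x$. It equals $|X|+|\partial X|$ minus the dimension of the space of functions on $X\cup\partial X$ that satisfy all the equations $f(y)=zf(x)$. Consider a component of the graph formed by the edges meeting $X$. On it, such an $f$ is determined by one value. If the component contains two adjacent vertices of $X$, then $f$ vanishes there, as $z^2\ne1$. Otherwise it contains at least $D$ vertices of $\partial X$. Hence $\rk X\ge|X|+|\partial X|/2$.

Choose a basis among all the vectors $e_y-ze_x$ greedily, in decreasing order of $\phi_x$. For every $u$ it has exactly $\rk\{\phi>u\}$ elements with $\phi_x>u$. So
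$$\sum_{(x,y)\text{ in the basis}}\phi_x-\sum_x\phi_x=\int_\R\big(\rk\{\phi>u\}-|\{\phi>u\}|\big)\,du .$$
The edges in the basis form a multigraph with exactly one cycle in each component. To evaluate the determinant of the basis, remove leaves one by one; each gives a factor of modulus $1$ or $|z|$. A cycle of length $l$ gives a nonzero factor $\pm z^a\pm z^{l-a}$, of modulus at least $|z|^l(1-|z|)$. So the determinant has modulus at least $c^n$. Keeping only this basis in the Cauchy--Binet expansion of \eqref{Phi} proves \eqref{coercive}.

For \eqref{sparse}, let $X=\{\phi\ne0\}$ and $\kappa=\eta_-^2/D$. With $Q_x$ and $R_x$ as in Lemma \ref{capacity}, put
$$Z=(\Gamma^*)^{-1}\sum_{x\notin X}(Q_x+\eta_-^2R_x)\,\Gamma^{-1}.$$
Row $x$ of $\Gamma$ is a row of $\sqrt D\,V$ based at $x$. Therefore $Z\ge\kappa\one_{X^c}$, and
$$T_{\eta_-}^*e^\phi T_{\eta_-}\ge\Gamma^*(Z+\kappa e^\phi\one_X)\Gamma .$$
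Expand the determinant of $Z+\kappa e^\phi\one_X$ in principal minors of $Z$, and keep only the minor on $X^c$. This gives
$$\Phi_{\eta_-}(\phi)\ge\log\det\big(\Gamma^*(Z|_{X^c}\oplus\kappa I_X)\Gamma\big).$$
By \eqref{Gamma}, the matrix on the right has spectrum in $[c\eta_-^2,C]$, and so does $T_{\eta_-}^*T_{\eta_-}$. Their difference has rank at most $(D+3)|X|$. Now \eqref{sparse} follows by interlacing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $G=\TT_D$]
In the infimum defining $\Psi$ we may assume that $\phi$ has median zero and that $\Phi_{\eta_-}(\phi)\le\Phi_{\eta_-}(0)\le Cn$. By \eqref{coercive} and expansion, $\|\phi\|_1\le Cn\lge$.

Let $\tilde\phi$ be the truncation of $\phi$ to $[-\eps^{-4},\eps^{-4}]$. Then
$$\phi=\tilde\phi+\max(\phi-\eps^{-4},0)+\min(\phi+\eps^{-4},0).$$
All three terms are nondecreasing functions of $\phi$, and the last two are supported on at most $C\eps^4n\lge$ vertices. Lemma \ref{convex}(a), then \eqref{sparse}, and then Lemma \ref{convex}(c) give
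$$\Phi_{\eta_-}(\phi)\ge\Phi_{\eta_-}(\tilde\phi)-\eps^3n\ge\Phi_\eta(0)-\sum_x|q_x\tilde\phi_x|-C\nu\lge-\eps^3n .$$
Since $|q_x|\le D$, it follows that
$$\LL\le\Psi+C(\eta n+\nu)\lge+C\eps^{-4}\,|\{x:|q_x|>\eta\}|+\eps^3n .$$
By Lemma \ref{capacity} and Jensen's inequality, $\ev\Psi\le C\eps^4n$. By (L3) and Lemma \ref{good}, $\limsup\ev\nu/n\le C\eta$, and the limiting expected fraction of vertices with $|q_x|>\eta$ is negligible.
\end{proof}

\section{Conjugations on tori}\label{s.tori}

On a torus $\phi$ can be large and slowly varying, so we need the integral in Lemma \ref{convex}(c). We will show that it dominates the charge term, one level set at a time. Let $\ell=\lceil1/\eta_+\rceil$, and measure the boundary of a set at this scale by
$$\UU(X)=\max_{|h|_\infty\le\ell}\,\sum_x|\one_X(x+h)-\one_X(x)| .$$
Throughout this section $n$ is large depending on $\eps$. We begin with the case $B=0$.

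\begin{lemma}\label{clean}
$\cut^0_{\eta_+}(X)\ge c\eta_+\UU(X)$ for every $X$.
\end{lemma}

\begin{proof}
In Fourier space, $K^0_{\eta_+}$ projects at frequency $p$ onto the vector
$$t(p)=\big(m(p)-z,\ \eta_+v(p)\big),\qquad v(p)=D^{-1/2}(e^{ip\cdot y}-z)_{y\sim0}.$$
Let $f=\one_X$, with unitary Fourier transform $\hat f$. Then
\begin{equation}\label{angle}
\cut^0_{\eta_+}(X)=\|(I-K^0_{\eta_+})fK^0_{\eta_+}\|_{HS}^2=\sum_\xi|\hat f(\xi)|^2\,\frac1n\sum_p\frac{|t(p)\wedge t(p+\xi)|^2}{|t(p)|^2\,|t(p+\xi)|^2}.
\end{equation}
Fix $\xi\in[-\pi,\pi]^d$. Among the $2^d$ points with $\cos p_i=E$ for all $i$, a suitable choice of signs gives a point $p^*$ with
$$|m(p^*+\xi)-m(p^*)|=\frac1d\sum_i\Big(|E|(1-\cos\xi_i)+\sqrt{1-E^2}\,|\sin\xi_i|\Big)\ge c|\xi| .$$
The gradient of $m(\cdot+\xi)-m$ is $O(|\xi|)$. So this bound holds, with a smaller $c$, on a ball of fixed radius around $p^*$.

At least $c\eta_+n$ frequencies $p$ in that ball satisfy $|m(p)-E|\le\eta_+$. For these, $|t(p)|\le C\eta_+$ and $|t(p+\xi)|\le C(\eta_++|\xi|)$. Moreover, since $|v|\asymp1$ and $v$ is Lipschitz,
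$$|t(p)\wedge t(p+\xi)|\ge\eta_+\big|(m(p)-z)v(p+\xi)-(m(p+\xi)-z)v(p)\big|\ge c\eta_+|\xi| .$$
Thus \eqref{angle} is at least $c\eta_+\sum_\xi|\hat f(\xi)|^2\min(1,\ell^2|\xi|^2)$. By Plancherel's identity this is at least $c\eta_+\UU(X)$.
\end{proof}

Let $\Delta_{xy}=\sum_{\bar i=x,\,\bar j=y}|(K_{\eta_+}-K^0_{\eta_+})(i,j)|^2$, a symmetric kernel. Call an environment on the torus \emph{good} if at every vertex $x$ it satisfies \eqref{good1}, with suitably enlarged constants, and
\begin{equation}\label{good3}
\sum_y\Delta_{xy}\big(1+\dist(x,y)/\ell\big)^{d+3}\le\eps^{\delta/3}\eta_+ .
\end{equation}

\begin{lemma}\label{cutcondition}
In a good environment, $\LL\le\Psi+C\eta n\lge$.
\end{lemma}

\begin{proof}
Fix $X$ and let $f=\one_X$. For integers $l\ge1$ let
$$\Omega_l(x)=\ell^{-d}\sum_{|h|_\infty\le l\ell}|f(x+h)-f(x)| .$$
By the triangle inequality, $\sum_x\Omega_l(x)\le Cl^{d+1}\UU(X)$. Put $l(x,y)=\lceil\dist(x,y)/\ell\rceil+1$. Comparing $f(x)$ and $f(y)$ with $f(x+h)$, and averaging over $h\in[0,\ell)^d$, we get
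$$|f(x)-f(y)|\le\Omega_1(x)+\Omega_{l(x,y)}(y).$$
Group the pairs according to $l(x,y)$ and use \eqref{good3}. This gives
$$\sum_{x,y}\Delta_{xy}|f(x)-f(y)|\le C\eps^{\delta/3}\eta_+\,\UU(X)\sum_{l\ge1}l^{-2}.$$
Now $\cut_{\eta_+}(X)$ is at least $\frac12\cut^0_{\eta_+}(X)$ minus the left side. So by Lemmas \ref{clean} and \ref{convex}(b),
\begin{equation}\label{cutlower}
\cut_\eta(X)\ge c\eps^{4\delta}\eta_+\,\UU(X).
\end{equation}

To bound the charge, let $g$ be the average of $f(\cdot+h)$ over $h\in[0,\ell)^d$. Then $\|f-g\|_1\le\UU(X)$, and by telescoping, $\sum_{x\sim y}|g(x)-g(y)|\le C\UU(X)/\ell$. We use the bound on $q$ in \eqref{good1} for $f-g$. For $g$ we sum by parts with \eqref{div} and use the bound on the current. This gives
$$|q(X)|\le C\eta\theta\,\UU(X)+C\theta\,\UU(X)/\ell\le C\theta\eta_+\,\UU(X).$$
As $\theta=\eps^{100\delta}$, comparison with \eqref{cutlower} shows that $|q(X)|\le\frac13\cut_\eta(X)$ for all $X$.

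The total charge is zero, so $\sum_xq_x\phi_x=\int q(\{\phi>u\})\,du$. Also $\nu\le C\eta n$. By Lemma \ref{convex}(c), $\Phi_{\eta_-}(\phi)\ge\Phi_\eta(0)-C\eta n\lge$ for every $\phi$.
\end{proof}

We have no reason to expect that a typical environment on a very large torus is good. But good environments are common enough that one of them has a typical value of $\LL$.

\begin{proof}[Proof of Proposition \ref{key} for $G=\Z^d$]
By (L1), the terms of \eqref{good3} with $\dist(x,y)>\ell\lge^2$ always have negligible sum. On $G$ the other terms are controlled by \eqref{good2}. So by (L2) and Lemma \ref{good}, the conditions for goodness at $x$ hold outside an event of negligible probability that depends only on the rows within distance $\eps^{-3}$ of $x$.

Each of these events is independent of the family of all but $l\le C\eps^{-3d}$ of the others. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} states that $n$ such events, each of probability at most $p(1-p)^l$, are all avoided with probability at least $(1-p)^n$. Taking $p=\eps^{3d+10}$, we get
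\begin{equation}\label{LLL}
\pr(\text{the environment is good})\ge e^{-\eps^{10}n}.
\end{equation}

Next we show that $\LL$ is concentrated. Condition on all rows except $b_x$. Changing $b_x$ changes $T^*T$ by a matrix of rank at most two, and so changes $\Phi_\eta(0)$ by at most $C\lge$. Also $\det A=\sum_yP_{xy}c_y$ with fixed $c_y$. This has modulus at most $c_*$ and satisfies \eqref{small}. Hence $\LL$ is a function of the other rows plus a term $\zeta_x$ with
$$\ev\big[e^{|\zeta_x|/4}\ \big|\ b_y,\ y\ne x\big]\le\eps^{-C}.$$
So the martingale obtained by revealing the rows one at a time has conditionally subexponential increments, with norm at most $C\lge$. Bernstein's inequality gives
$$\pr(|\LL-\ev\LL|>\eps^3n)\le2e^{-\eps^7n}.$$
By Lemma \ref{capacity} we also have $\pr(\Psi>\eps^3n)\le e^{-\eps^3n/5}$.

For large $n$, the sum of these two bounds is smaller than \eqref{LLL}. So some good environment has $\Psi\le\eps^3n$ and $|\LL-\ev\LL|\le\eps^3n$. Lemma \ref{cutcondition}, applied to this environment, gives $\ev\LL\le C\eta n\lge+2\eps^3n$.
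\end{proof}

\section{Explicit formulas for the limit}\label{s.final}

\begin{proof}[Proof of Theorem \ref{local}]
Choose $C_0$ so that $f$ is supported in the disk of radius $C_0$. Write $z=E+\eps^2\zeta$ with $\zeta=u+iy$, and let $U_n(z)=\Phi_\eta(0)/n$. The Laplacian of $\log|\det(P-z)|^2$ is $4\pi\sum_j\delta_{\lambda_j}$, so
$$\frac1{n\eps^2}\sum_jf\Big(\frac{\lambda_j-E}{\eps^2}\Big)=\frac1{4\pi\eps^2}\iint\Delta f(\zeta)\Big(U_n(z)-\frac{\LL(z)}n\Big)\,du\,dy .$$
We have the uniform bound $\ev\LL/n\le C\lge$. So by Proposition \ref{key} and Fatou's lemma, the term with $\LL$ has $L^1$ norm at most $C\eps^\delta\lge$ as $n\to\infty$.

After an integration by parts, the other term equals $-\frac1\pi\iint\partial_{\bar\zeta}f\;\partial_zU_n\,du\,dy$. Here
$$\partial_zU_n=-\frac1n\Tr\G_{21}+\frac{\eta^2}n\Tr N(\bar z-M),$$
and the last term is $O(\nu/n)$, because $\nu=\eta^2\Tr NR$. By (L3) and Proposition \ref{born}, the integral converges in $L^1$ to
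$$\frac1\pi\iint\partial_{\bar\zeta}f\,\big(a(E)+2\pi iF_E(y)\big)\,du\,dy+O(\eps^{\delta/2}).$$
The main term is $-\iint\partial_yf\,F_E(y)\,du\,dy=\iint f\,F_E'(y)\,du\,dy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\mu_{n,\eps}$ be the empirical measure of the points $(\re\lambda_j,\im\lambda_j/\eps^2)$, and let $\mu$ be the claimed limit. We first show that
\begin{equation}\label{onesided}
\lim_{\eps\to0}\,\limsup_{n\to\infty}\,\ev\big(\mu(f)-\mu_{n,\eps}(f)\big)_+=0
\end{equation}
for $f(E,y)=f_1(E)f_2(y)$, with nonnegative smooth compactly supported factors. Let $f_0$ be a smooth compactly supported probability density. Let $S_{n,\eps}(E)\ge0$ be the statistic in Theorem \ref{local} for the test function $f_0(u)f_2(y)$. Then, deterministically,
$$\mu_{n,\eps}(f)=\int f_1(E)S_{n,\eps}(E)\,dE+O(\eps^2).$$
Almost every point of the spectrum of $M$ is regular. At regular $E$, the positive part of $\int f_2F_E'\,dy-S_{n,\eps}(E)$ is at most $C\rho(E)$, and its expectation tends to zero by Theorem \ref{local}. Dominated convergence gives \eqref{onesided} for this $f$.

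By uniform approximation with sums of such products, \eqref{onesided} holds for nonnegative continuous $f$ of compact support. By approximation from below, it holds for all nonnegative bounded continuous $f$. Both measures have mass one, so the theorem follows by applying \eqref{onesided} to $\|f\|_\infty\pm f$ for real $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
By \eqref{sigma}, $k=\sigma^2(1-E^2)$ is constant on the shell, and $w(E)=\pi k\rho(E)$. For $|y|<w(E)$, equation \eqref{sdef} reads $\sqrt{y^2+sk}=w(E)$. Therefore
$$F_E(y)=\frac{\rho(E)\,y}{2w(E)}=\frac y{2\pi\sigma^2(1-E^2)}.$$
On the tree, the formula for $\rho$ gives $w(E)=\sigma^2\sqrt{D-1-D^2E^2/4}$.
\end{proof}

\end{document}
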